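\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb R}\def\P{\mathbb P}\def\1{{\bf 1}}
\def\eps{\varepsilon}\def\vp{\varphi}
\def\Ec{\mathcal E}\def\Fc{\mathcal F}\def\Kc{\mathcal K}\def\Rc{\mathcal R}
\def\Tc{\mathcal T}\def\Yc{\mathcal Y}\def\Zc{\mathcal Z}
\def\Ab{{\bf A}}\def\Db{{\bf D}}\def\Hb{{\bf H}}\def\Kb{{\bf K}}
\def\Lb{{\bf L}}\def\Sb{{\bf S}}
\def\Hgr{{\rm\bf(H$_{gr}$)}}

\title{BSDEs with general weak terminal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

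\begin{document}
\maketitle

\begin{abstract}
A BSDE with weak terminal condition asks for the smallest initial value from
which a constraint $E[\Psi(Y_T)]\ge m$ can be met. Bouchard, Elie and
R\'eveillac represented this value by a family of BSDEs, assuming that the
inverse $\Phi$ of $\Psi$ is continuous and that the data are bounded. We remove
these assumptions and allow for several non-linear constraints. The value process
is c\`adl\`ag and has a BSDE representation as soon as the initial value is
finite. Under a growth condition, which covers all bounded data, power shortfalls
of order $q>1$ and the usual utilities, the representation is characterized by a
minimality condition. The value process is then continuous on $[0,T)$, and its
jump at $T$ is the gap between $\Phi$ and its convex envelope, even for random
$\Phi$. The growth condition is sharp: for deterministic utilities on the
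half-line with at most linear growth, it is equivalent to path continuity for all
Lipschitz drivers.
\end{abstract}

\noindent{\bf MSC Classification:} Primary: 60H10, 93E20; Secondary: 49L20, 91G80.

\section{Introduction}

A backward stochastic differential equation (BSDE) with driver $g$ can be read as
a control problem. One looks for $Y_0$ and $Z$ such that
\[
Y_t=Y_0-\int_0^t g(s,Y_s,Z_s)\,ds+\int_0^tZ_s\,dW_s
\]
reaches a prescribed random variable at time $T$. In finance, $Y_0$ is then a
replication price, see \cite{EPQ}. A lower price is obtained by asking only that
\begin{equation}\label{intro}
E[\Psi(Y_T)]\ge m,
\end{equation}
for a random non-decreasing map $\Psi$. This covers the quantile hedging and
shortfall problems of F\"ollmer and Leukert \cite{FL99,FL00}, and the Markovian
target problems with controlled loss of \cite{BET}.

The non-Markovian theory is due to Bouchard, Elie and R\'eveillac \cite{BER}. They
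turn the threshold $m$ into a controlled martingale $M^\alpha$ and study the
minimal value $\Yc^\alpha$ along it. Their main theorem states that $\Yc^\alpha$
is c\`adl\`ag and solves a BSDE with an additional non-decreasing process
$\Kc^\alpha$, and that a minimality condition on $(\Kc^\alpha)_\alpha$
characterizes the family. It has two restrictions. First, the inverse $\Phi$ of
$\Psi$ must be continuous; a separate argument covers the maps $\Phi$ that are
deterministic up to a random factor. Second, $\Phi$ must map $[0,1]$ into $[0,1]$,
which excludes the shortfall criterion $\Psi(y)=-((G-y)^+)^q$.

Dumitrescu \cite{D} extended the theorem to the case where the expectation in
\eqref{intro} is non-linear. She keeps the continuity of $\Phi$, and the range of
$\Psi$ is bounded, possibly by square integrable variables. Bouchard, Possama\"i
and Tan \cite{BPT} decompose $g$-submartingales without any right-continuity,
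which gives a l\`adl\`ag representation for bounded data. B\'en\'ezet, Chassagneux
and Yang \cite{BCY} treat several quantile constraints, and identify the value at
time $0$ with that of a relaxed transport problem. Constraints imposed at all
stopping times are studied in \cite{DESZ}; we do not consider them here.

The aim of this paper is to find out which assumptions on $\Psi$ the theorem of
\cite{BER} really needs. We work with $n$ constraints, each given by a non-linear
expectation, and we assume no convexity. The first half of Theorem \ref{main} says
that the c\`adl\`ag representation holds whenever the initial value is finite. The
second half gives minimality and uniqueness under a growth condition on the scale
$u\exp(-c\sqrt{\log u})$. It also gives a conclusion that is not in \cite{BER,D},
even for continuous $\Phi$: the processes $\Yc^\alpha$ and $\Kc^\alpha$ are
continuous on $[0,T)$. Their jump at $T$ is $(\Phi-\hat\Phi)(M^\alpha_T)$, where
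$\hat\Phi$ is the convex envelope of $\Phi$, taken $\omega$ by $\omega$. Finally,
we show that the growth condition is sharp, and that the minimality condition of
\cite{BER} can be false without it.

Several ingredients come from earlier work. The reformulation as a control problem
is that of \cite{BET,BER}. Randomization over a short time interval is used in
\cite[Section 3.2]{BER} and in \cite{BCY}; related convexity properties of BSDEs
are in \cite{BQR,W}. In \cite{D}, right-continuity is obtained by raising the
terminal threshold by a small amount, which requires $\Phi$ to be continuous. We
raise it on an event of small probability instead. The linearization behind the
minimality condition goes back to \cite{STZ}. The scale $\exp(c\sqrt{\log u})$ was
identified by Hu and Tang \cite{HT} for the solvability of BSDEs.

Section \ref{sec2} sets up the problem, states the main theorem and shows that the
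growth condition is sharp. Section \ref{sec3} studies the minimal value as a
function of the threshold. Section \ref{sec4} proves the main theorem. The
standard results that we use are stated in the Appendix.

\medskip
We end with some notations. The process $W$ is a $d$-dimensional Brownian motion on
a complete space $(\Omega,\Fc,\P)$, with augmented filtration $(\Fc_t)_{t\le T}$
and $\Fc=\Fc_T$. Recall that all its stopping times are predictable and all its
martingales are continuous.
\begin{itemize}
\item[-] $\Tc$ is the set of $[0,T]$-valued stopping times, and
$E_\tau:=E[\,\cdot\,|\Fc_\tau]$.
\item[-] $\Lb_2(\Fc_\tau)$ is the space of square integrable $\Fc_\tau$-measurable
vectors, with norm $\|\cdot\|$, and $\Lb_2:=\Lb_2(\Fc)$.
\item[-] $\Sb_2$ is the space of c\`adl\`ag adapted processes with
$\sup_t|Y_t|\in\Lb_2$, $\Kb_2$ is the subset of non-decreasing ones, and $\Hb_2$ is
the space of predictable processes in $L^2(dt\times d\P)$.
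\item[-] For a vector, $|x|:=\sum_i|x^i|$. Inequalities and the operations $x^\pm$,
$\vee$, $\wedge$, $x+1$ act componentwise.
\end{itemize}
The constant $C$ may change from line to line.

\section{BSDEs with general weak terminal conditions}\label{sec2}

\subsection{Definitions and problem reformulation}

{\bf Standing Assumption (H$_g$).} Each driver $h\in\{f^1,\dots,f^n,g\}$ maps
$\Omega\times[0,T]\times\R\times\R^d$ to $\R$, is predictable, is $K_o$-Lipschitz
in $(y,z)$, and satisfies $h(\cdot,0,0)\in\Hb_2$.

\smallskip\noindent
{\bf Standing Assumption (H$_\Psi$).} The map
$\Psi:\Omega\times\R\to[-\infty,\infty)^n$ is measurable, and is non-decreasing and
right-continuous in its second variable.

\smallskip
We set $\Phi^i(u):=\inf\{y\in\R:\Psi^i(y)\ge u\}\in[-\infty,\infty]$ and
$\Phi(m):=\max_i\Phi^i(m^i)$. For $(m,y)\in\R^n\times\R$, the inequality
$m\le\Psi(y)$ is equivalent to $\Phi(m)\le y$. Hence $\Phi^i$ and $\Phi$ are
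non-decreasing and lower semicontinuous. Let $\hat\Phi(\omega,\cdot)$ be the
function whose epigraph is the closed convex hull of the epigraph of
$\Phi(\omega,\cdot)$. It has the same two properties.

For $\sigma\le\tau$ in $\Tc$ and $U\in\Lb_2(\Fc_\tau)$, let
$\Ec^h_{\sigma,\tau}[U]$ be the value at $\sigma$ of the solution of the BSDE with
driver $h$ and terminal value $U$ at $\tau$. We omit $\tau$ when $\tau=T$, and set
$\Ec^f[\xi]:=(\Ec^{f^i}[\xi^i])_{i\le n}$. If only $U^+\in\Lb_2$, we set
$\Ec^g_{\sigma,\tau}[U]:=\inf_N\Ec^g_{\sigma,\tau}[U\vee(-N)]$. By exchanging two
infima, one sees that this extension is continuous along non-increasing sequences.

\begin{Definition}
Let $\tau\in\Tc$ and $\mu\in\Lb_2(\Fc_\tau)$. We call $(Y,Z)\in\Sb_2\times\Hb_2$ a
supersolution of the BSDE with weak terminal condition $(\Psi,\mu,\tau)$ if
\[
Y_s\ge Y_t+\int_s^tg(r,Y_r,Z_r)\,dr-\int_s^tZ_r\,dW_r,\qquad s\le t\le T,
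\]
and $\Ec^f_\tau[\xi]\ge\mu$ for some $\xi\in\Lb_2$ such that $\xi\le\Psi(Y_T)$.
\end{Definition}

When $\Psi(Y_T)\in\Lb_2$, the constraint is just $\Ec^f_\tau[\Psi(Y_T)]\ge\mu$. Let
$\Db$ be the set of \emph{pairs} $p=(\xi,\eta)\in\Lb_2$ such that
$\xi\le\Psi(\eta)$. For any $p=(\xi,\eta)\in\Lb_2$, set
\[
M^p:=\Ec^f_\cdot[\xi],\qquad Y^p:=\Ec^g_\cdot[\eta],\qquad X^p:=(M^p,-Y^p).
\]
By comparison, the essential infimum of $Y_\tau$ over all supersolutions is
\[
\Yc_\tau(\mu):=\essinf\{Y^p_\tau:\ p\in\Db,\ M^p_\tau\ge\mu\}.
\]
We call $\mu$ \emph{feasible} at $\tau$ if this set is not empty. Otherwise
$\Yc_\tau(\mu):=\infty$.

\begin{Lemma}\label{basic}
Let $\mu$ be feasible at $\tau$, and let $p=(\xi,\eta)\in\Db$.
\begin{itemize}
\item[(a)] If $M^p_\tau\ge\mu$, there is $p'=(\xi',\eta)\in\Db$ with
$M^{p'}_\tau=\mu$ and $\|\xi'\|\le C(1+\|\xi\|+\|\mu\|)$.
\item[(b)] $\Yc_\tau(\mu)\le Y^p_\tau$ on $\{M^p_\tau\ge\mu\}$.
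\item[(c)] If $M^p_\tau=\mu$, there are $p_k\in\Db$ with $M^{p_k}_\tau=\mu$ and
$Y^p_\tau\ge Y^{p_k}_\tau\downarrow\Yc_\tau(\mu)$. We call $(p_k)$ a minimizing
sequence.
\end{itemize}
\end{Lemma}

\begin{proof}
For (a), solve the equation of $M^p$ forward on $[\tau,T]$, with the same integrand
and the initial value $\mu$. Let $\xi'$ be the terminal value. The difference of
the two solutions solves a linear ODE with bounded coefficients, so
$0\le\xi-\xi'\le e^{K_oT}(M^p_\tau-\mu)$. Next, for $p,q\in\Db$ and $B\in\Fc_\tau$,
the pair $p\1_B+q\1_{B^c}$ is in $\Db$ and has value
$X^p_\tau\1_B+X^q_\tau\1_{B^c}$ at $\tau$. This gives (b). It also shows that
$\{Y^q_\tau:q\in\Db,\ M^q_\tau=\mu\}$ is directed downward, which with (a) gives (c).
\end{proof}

\subsection{BSDE characterization of the minimal initial condition}

Fix $m_o\in\R^n$. For $\alpha=(\alpha^i)_{i\le n}\in\Hb_2$, define $M^\alpha$ by
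\[
M^{\alpha,i}=m_o^i-\int_0^\cdot f^i(s,M^{\alpha,i}_s,\alpha^i_s)\,ds
+\int_0^\cdot\alpha^i_s\,dW_s,
\]
and set
\begin{gather*}
\Ab_0:=\{\alpha\in\Hb_2:\Phi(M^\alpha_T)^+\in\Lb_2\},\qquad
\Yc^\alpha_\tau:=\Yc_\tau(M^\alpha_\tau),\\
\Ab^\alpha_\tau:=\{\alpha'\in\Ab_0:\alpha'=\alpha\text{ on }[\![0,\tau]\!]\}.
\end{gather*}
By uniqueness for BSDEs, the pairs $p\in\Db$ with $M^p_\tau=M^\alpha_\tau$ are
exactly the $(M^{\alpha'}_T,\eta)$ with $\alpha'\in\Ab^\alpha_\tau$, $\eta\in\Lb_2$
and $\eta\ge\Phi(M^{\alpha'}_T)$. We call $\alpha'$ the control of $p$.

\begin{Definition}
A \emph{subsolution along} $\alpha\in\Ab_0$ is a triple $(Y,Z,K)$ such that
\begin{equation}\label{bsde}
Y=\Phi(M^\alpha_T)+\int_\cdot^Tg(s,Y_s,Z_s)\,ds-\int_\cdot^TZ_s\,dW_s+K-K_T .
\end{equation}
Here $Y$ and $K$ are real-valued, c\`adl\`ag and adapted, $Y^+\in\Sb_2$, $K$ is
non-decreasing with $K_0=0$, and $Z$ is predictable with
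$\int_0^T|Z_s|^2ds<\infty$ a.s. A family $(Y^\alpha,Z^\alpha,K^\alpha)_{\alpha\in\Ab_0}$
of subsolutions is \emph{consistent} if the triples indexed by $\alpha$ and
$\alpha'$ agree on $[\![0,\tau]\!]$ whenever $\tau\in\Tc$ and
$\alpha'\in\Ab^\alpha_\tau$.
\end{Definition}

We consider two minimality conditions, required for all $\alpha\in\Ab_0$ and all
$\tau\le\tau'$ in $\Tc$. The second one is that of \cite{BER}:
\begin{gather}
\inf_{\alpha'\in\Ab^\alpha_\tau}E\big[1\wedge(K^{\alpha'}_T-K^{\alpha'}_\tau)\big]=0,
\label{wmin}\\
K^\alpha_\tau=\essinf_{\alpha'\in\Ab^\alpha_\tau}E_\tau[K^{\alpha'}_{\tau'}].
\label{min}
\end{gather}
To state the growth condition, set, for $c>0$, $u\ge0$ and $x\in\R^{n+1}$,
\[
\vp_c(u):=u\,e^{-c\sqrt{\log^+u}},\qquad
\rho_c(x):=\big(|x^+|-\vp_c(|x^-|)\big)^+ .
\]
Note that $\vp_c(u)\le u$ and that $\rho_c$ is non-decreasing in $c$.

\medskip\noindent
{\bf Assumption} \Hgr. For every $c>0$ there is $\zeta_c\in\Lb_2$ such that, a.s.,
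$\rho_c(m,-y)\le\zeta_c$ for all $(m,y)\in\R^{n+1}$ with $m\le\Psi(y)$.

\begin{Remark}
The assumption holds if $|m^+|+y^-\le\zeta+C(|m^-|+y^+)^\beta$ whenever
$m\le\Psi(y)$, for some $\beta\in(0,1)$ and $\zeta\in\Lb_2$. This covers the
settings of \cite{BER,D} and the quantile constraints of \cite{BCY}. For
$G\in\Lb_2$, it also covers $\Psi(y)=-((G-y)^+)^q$ with $q>1$, and $\Psi(y)=u(y-G)$
with $u$ a power, logarithmic or exponential utility.
\end{Remark}

\begin{Theorem}\label{main}
Assume that $\Yc_0(m_o)$ is finite. Then:
\begin{itemize}
\item[(i)] $\Yc^\alpha_\tau=\essinf_{\alpha'\in\Ab^\alpha_\tau}
\Ec^g_{\tau,\tau'}[\Yc^{\alpha'}_{\tau'}]$ for all $\alpha\in\Ab_0$ and
$\tau\le\tau'$ in $\Tc$.
\item[(ii)] Each family $(\Yc^\alpha_\tau)_{\tau\in\Tc}$ is aggregated by a
real-valued c\`adl\`ag process $\Yc^\alpha$, and there is a unique
$(\Zc^\alpha,\Kc^\alpha)$ such that $(\Yc^\alpha,\Zc^\alpha,\Kc^\alpha)$ is a
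subsolution along $\alpha$. These subsolutions form a consistent family that
satisfies \eqref{wmin}. Every consistent family satisfies $Y^\alpha\le\Yc^\alpha$.
\end{itemize}
Assume now that \Hgr\ holds and that $m_o$ is feasible at $0$. Then $\Yc_0(m_o)$ is
finite, and:
\begin{itemize}
\item[(iii)] $\Yc^\alpha$ and $\Kc^\alpha$ are continuous on $[0,T)$, and
\[
\Yc^\alpha_{T-}=\hat\Phi(M^\alpha_T),\qquad
\Kc^\alpha_T-\Kc^\alpha_{T-}=(\Phi-\hat\Phi)(M^\alpha_T).
\]
\item[(iv)] The family $(\Yc^\alpha,\Zc^\alpha,\Kc^\alpha)_\alpha$ satisfies
\eqref{min}. For a constant $C$ that does not depend on $\alpha$,
\begin{equation}\label{bound}
\|(\Yc^\alpha,\Zc^\alpha,\Kc^\alpha)\|_{\Sb_2\times\Hb_2\times\Kb_2}
\le C\big(1+\|M^\alpha_T\|+\|\Phi(M^\alpha_T)^+\|\big).
\end{equation}
Moreover, $Y^\alpha=\Yc^\alpha$ satisfies
\begin{equation}\label{class}
\sup_{\alpha\in\Ab_0}\Big\|\sup_{t\le T}\rho_c(M^\alpha_t,-Y^\alpha_t)\Big\|<\infty
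\quad\text{for all }c>0 .
\end{equation}
\item[(v)] It is the only consistent family that satisfies \eqref{class} and at
least one of \eqref{wmin} and \eqref{min}.
\end{itemize}
\end{Theorem}

The hypothesis of (i)--(ii) is obviously necessary for a real-valued
representation. In the bounded case, we obtain the theorems of \cite{BER} (where
$f=0$) and \cite{D} without their continuity assumption, and with the additional
statement (iii).

\begin{Corollary}\label{cor}
Let $n=1$, let $\Psi$ take values in $[0,1]\cup\{-\infty\}$, and assume that
$\Phi([0,1])\subset[0,1]$ and $\Ec^f_0[0]\le m_o\le\Ec^f_0[1]$. Restrict all
controls to $\Ab^b_0:=\{\alpha\in\Hb_2:M^\alpha_T\in[0,1]\}$. Then $\Yc^\alpha$ is
unchanged for $\alpha\in\Ab^b_0$, and (i)--(v) hold. The bound \eqref{bound} is
uniform in $\alpha$, and \eqref{class} is implied by
$\sup_\alpha\|Y^\alpha\|_{\Sb_2}<\infty$.
\end{Corollary}

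Both results are proved in Section \ref{sec4}.

\subsection{Sharpness of the growth condition}

\begin{Proposition}\label{sharp}
Let $n=1$ and $f=0$. Let $\Psi$ be deterministic, equal to $-\infty$ on
$(-\infty,0)$, and such that $0\le\Psi(y)\le A(1+y)$ for $y\ge0$, with $A>0$.
\begin{itemize}
\item[(a)] \Hgr\ holds if and only if $\Yc^\alpha$ is continuous on $[0,T)$ for
every driver $g$, every feasible $m_o$ and every $\alpha\in\Ab_0$.
\item[(b)] If $\Psi(y)=y$ for $y\ge0$, $g(t,y,z)=-z^1$ and $m_o>0$, then both
\eqref{min} and the identity $\Yc^\alpha_{T-}=\hat\Phi(M^\alpha_T)$ fail.
\end{itemize}
\end{Proposition}

\begin{proof}
Every pair has $\eta\ge0$. Let $\bar N$ be the tail function of the standard
normal law.

(a) One implication is Theorem \ref{main}(iii). Suppose that \Hgr\ fails. Then there
are $c>0$ and $y_k\to\infty$ with $\Psi(y_k)\ge\vp_c(y_k)$. In particular, $\Psi$ is
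unbounded and every $m_o$ is feasible. Set $t_o:=T/2$, $B:=\{W^1_{t_o}>0\}$,
$G:=(W^1_T-W^1_{t_o})/\sqrt{t_o}$ and
\[
g(t,y,z):=-2c\,t_o^{-1/2}\,z^1\,\1_B\1_{\{t>t_o\}}.
\]
Then $\Ec^g$ is the conditional expectation under a measure that agrees with $\P$ on
$\Fc_{t_o}$, and under which $G$ has conditional law $\mathcal N(-2c\1_B,1)$ given
$\Fc_{t_o}$. Let $r_k:=\sqrt{2\log y_k}$ and
$p_k:=(\Psi(y_k),y_k)\1_{B\cap\{G>r_k-c\}}\in\Db$. For $t<t_o$ and large $k$,
\begin{align*}
Y^{p_k}_t&=E_t[\1_B]\,y_k\bar N(r_k+c)\le e^{-cr_k}\longrightarrow0,\\
M^{p_k}_t&=E_t[\1_B]\,\Psi(y_k)\bar N(r_k-c)
\ge\frac{E_t[\1_B]}{C\,r_k}\,e^{c(1-1/\sqrt2)r_k}\longrightarrow\infty ,
\end{align*}
since $E_t[\1_B]>0$. Lemma \ref{basic}(b) gives $\Yc_t(m_o)=0$ for $t<t_o$. On
$B^c$, every pair satisfies $M^p_{t_o}\le A(1+Y^p_{t_o})$, so that
$\Yc_{t_o}(m_o)\ge m_o/A-1$. For $m_o>A$ and $\alpha=0$, the process $\Yc^\alpha$
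therefore jumps at $t_o$ on $B^c$.

(b) Fix $t<T$ and take $\xi=\eta=k\,\1_{\{W^1_T-W^1_t>x\sqrt{T-t}\}}/\bar N(x)$.
Then $M^p_t=k$, while $Y^p_t=k\bar N(x+\sqrt{T-t})/\bar N(x)\to0$ as $x\to\infty$.
Since $k$ is arbitrary, $\Yc^\alpha=0$ on $[0,T)$ for every $\alpha$. Here
$\hat\Phi(m)=\Phi(m)=m^+$. Hence $\Kc^\alpha_T=(M^\alpha_T)^+$ and
$E[\Kc^\alpha_T]\ge m_o>0$ for every $\alpha$. Both claims follow.
\end{proof}

Thus \Hgr\ cannot be weakened, within this class, if the theorem is to hold for all
Lipschitz drivers. We do not claim that it is necessary for a given driver.

\section{Main properties of the minimal initial condition}\label{sec3}

\subsection{Randomization and right upper semicontinuity}\label{sec31}

Assumption \Hgr\ is not used in this subsection. The first lemma is the
randomization device of \cite[Section 3.2]{BER}.

\begin{Lemma}\label{mix}
Let $\tau\in\Tc$ and $p,q\in\Db$, and let $\lambda$ be $\Fc_\tau$-measurable with
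values in $[0,1]$. There are events $B_j$ such that the pairs
$p_j:=q\1_{B_j}+p\1_{B_j^c}\in\Db$ satisfy
\[
X^{p_j}_\tau\longrightarrow(1-\lambda)X^p_\tau+\lambda X^q_\tau
\quad\text{on }\{\tau<T\},\text{ in $\Lb_2$ and a.s.}
\]
\end{Lemma}

\begin{proof}
Set $\tau_j:=\tau+(T-\tau)/j$. On $\{\tau<T\}$, the variable
$(W^1_{\tau_j}-W^1_\tau)/\sqrt{\tau_j-\tau}$ is standard normal given $\Fc_\tau$. We
can thus choose $B_j\in\Fc_{\tau_j}$ with $E_\tau[\1_{B_j}]=\lambda$ on
$\{\tau<T\}$. Then
$X^{p_j}_{\tau_j}=X^q_{\tau_j}\1_{B_j}+X^p_{\tau_j}\1_{B_j^c}$. By \eqref{short},
$X^{p_j}_\tau-E_\tau[X^{p_j}_{\tau_j}]\to0$ in $\Lb_2$. Since
$(X^p_{\tau_j},X^q_{\tau_j})\to(X^p_\tau,X^q_\tau)$ in $\Lb_2$, the result follows
along a subsequence.
\end{proof}

We next separate the constraints that can be improved from those that cannot. Fix
$\tau\in\Tc$ and $\bar p=(\bar\xi,\bar\eta)\in\Db$, and set $\mu:=M^{\bar p}_\tau$.
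For integers $J\ge1$, define
\begin{gather*}
q_J:=\big(\Psi(\bar\eta+J)\wedge(\bar\xi+1),\ \bar\eta+J\big)\in\Db,\qquad
S^i:=\{M^{q_J,i}_\tau=\mu^i\text{ for all }J\},\\
\Omega_J:=\{\tau<T\}\cap\bigcap_{i\le n}
\Big(S^i\cup\{M^{q_J,i}_\tau\ge\mu^i+1/J\}\Big).
\end{gather*}
Since $\bar p\le q_J\le q_{J+1}$, the events $\Omega_J\in\Fc_\tau$ increase to
$\{\tau<T\}$. On $S^i$, the strict comparison \eqref{strict} gives
$\Psi^i(\bar\eta+J)=\bar\xi^i$ for all $J$, so that $\sup_y\Psi^i(y)=\bar\xi^i$. Hence
\begin{equation}\label{sat}
\xi^i\le\bar\xi^i\ \text{ on }S^i,\quad\text{for every }(\xi,\eta)\in\Db .
\end{equation}
We call a pair \emph{saturated} if equality holds in \eqref{sat} for every $i$. The
pairs $q_J$ are saturated. By \eqref{strict}, so is every $p\in\Db$ with
$M^p_\tau=\mu$.

\begin{Lemma}\label{repair}
Let $p\in\Db$ be saturated, $\lambda\in(0,1)$ and $J\ge1$. Let $(p_j)$ be given by
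Lemma \ref{mix} with $q=q_J$, and set
$G:=\Omega_J\cap\{|(\mu-M^p_\tau)^+|\le\lambda/J\}$. Almost surely on $G$, for all
large $j$, we have $M^{p_j}\ge M^{\bar p}$ on an interval $[\tau,\tau+\eps]$, with
$\eps=\eps(\omega,j)>0$. In particular,
\begin{equation}\label{rep}
\Yc_\tau(\mu)\le(1-\lambda)Y^p_\tau+\lambda Y^{q_J}_\tau\quad\text{on }G .
\end{equation}
\end{Lemma}

\begin{proof}
Each $p_j$ is saturated, so $M^{p_j,i}=M^{\bar p,i}$ after $\tau$ on $S^i$. On
$G\setminus S^i$,
\[
\lim_jM^{p_j,i}_\tau\ge(1-\lambda)(\mu^i-\lambda/J)+\lambda(\mu^i+1/J)
=\mu^i+\lambda^2/J>\mu^i .
\]
The first claim follows by path continuity, and \eqref{rep} by Lemma \ref{basic}(b).
\end{proof}

\begin{Proposition}\label{usc}
If $\tau_k\downarrow\tau$ in $\Tc$, then
$\limsup_k\Yc_{\tau_k}(M^{\bar p}_{\tau_k})\le\Yc_\tau(M^{\bar p}_\tau)$ on
$\{\tau<T\}$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{repair} to a pair $p$ with $M^p_\tau=\mu$, so that $G=\Omega_J$.
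Almost surely on $\Omega_J$, for each large $j$, Lemma \ref{basic}(b) gives
$\Yc_{\tau_k}(M^{\bar p}_{\tau_k})\le Y^{p_j}_{\tau_k}$ for all large $k$. The upper
limit in $k$ is thus at most $Y^{p_j}_\tau$. Letting $j\to\infty$, then
$\lambda\to0$, then $J\to\infty$, we see that it is at most $Y^p_\tau$ on
$\{\tau<T\}$. It remains to let $p$ run through a minimizing sequence.
\end{proof}

\subsection{A priori estimates}

On $\R^{n+1}$-valued variables, we write
$\Ec_{\sigma,\tau}[(\xi,-\eta)]:=(\Ec^f_{\sigma,\tau}[\xi],-\Ec^g_{\sigma,\tau}[\eta])$.
The last component is the non-linear expectation with driver $-g(t,-y,-z)$, so the
Appendix applies to each component. Weights $L$ and their envelopes $\Lambda$ are
defined there.

Consider a sequence $(\sigma_k,\tau_k,U_k)$, with $\sigma_k\le\tau_k$ in $\Tc$ and
$U_k\in\Lb_2(\Fc_{\tau_k})$. We call it \emph{tame} if
\[
\sup_k\|\Ec_{\sigma_k,\tau_k}[U_k]^-\|<\infty\qquad\text{and}\qquad
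\sup_k\|\rho_c(U_k)\|<\infty\ \text{ for all }c>0 .
\]

\begin{Lemma}\label{apriori}
(a) For every large $c$ there is $C_c$ such that, for all $\sigma\le\tau$ and
$U\in\Lb_2(\Fc_\tau)$,
\[
\rho_{c/3}(\Ec_{\sigma,\tau}[U])\le C_c\,\Gamma,\qquad
\Gamma:=1+E_\sigma[\rho_c(U)^{3/2}]^{2/3}+|\Ec_{\sigma,\tau}[0]| .
\]
(b) Let $(\sigma_k,\tau_k,U_k)$ be tame. Then $\P[|U_k|>N]\le CN^{-1/2}$ for all $k$
and $N\ge1$. For every $\kappa>0$ there is $C_\kappa$ such that, for all $k$, all
$r\ge0$, all $B\in\Fc_{\tau_k}$ with $\P[B]\le e^{-r^2}$, all weights $L$ from
$\sigma_k$ and all $V\in\Lb_2(\Fc_{\tau_k})$,
\begin{gather}
E[L_{\tau_k}|U_k^+|\1_B]\le C_\kappa e^{-\kappa r},\label{ui}\\
E\Big|\big(\Ec_{\sigma_k,\tau_k}[U_k]-\Ec_{\sigma_k,\tau_k}[U_k\1_{B^c}+V\1_B]\big)^+\Big|
\le C_\kappa(1+\|V\|)e^{-\kappa r}.\label{cut}
\end{gather}
\end{Lemma}

\begin{proof}
For $u,s\ge0$ we have $\vp_c(u)\le e^{-s}u+e^{s^2/c^2}$. Indeed, either
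$c\sqrt{\log^+u}\ge s$, or $u\le e^{s^2/c^2}$. Replacing $s$ by $s+2\Lambda$, we get,
for any envelope $\Lambda$ and any $s\ge0$,
\begin{equation}\label{key}
e^\Lambda|U^+|\le e^\Lambda\rho_c(U)+e^{-s}e^{-\Lambda}|U^-|+e^{2s^2/c^2}R,\qquad
R:=e^{\Lambda+8\Lambda^2/c^2}.
\end{equation}
We take $c^2>16/\eps_o$, so that $E_\sigma[R^2]\le C$ by \eqref{gauss}.

(a) Set $X:=\Ec_{\sigma,\tau}[U]$. By \eqref{lin}, there are weights $L^i$ with
$X^i-\Ec_{\sigma,\tau}[0]^i=E_\sigma[L^i_\tau U^i]$. Let $\Lambda$ be their envelope,
and set
\[
I_+:=E_\sigma[e^\Lambda|U^+|],\qquad
I_-:=\sum_iE_\sigma[L^i_\tau(U^i)^-]\ge E_\sigma[e^{-\Lambda}|U^-|].
\]
Both are finite, and $|X^+|\le I_++\Gamma$ and $I_-\le I_++|X^-|+\Gamma$. By
\eqref{key} and H\"older's inequality, a.s.,
\[
I_+\le C\Gamma+e^{-s}I_-+Ce^{2s^2/c^2}\quad\text{for all }s\ge0 .
\]
The choice $s=1$ gives
\begin{equation}\label{I}
I_++I_-\le C(\Gamma+|X^-|).
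\end{equation}
Therefore $|X^+|\le C(\Gamma+e^{-s}u+e^{2s^2/c^2})$ for all $s\ge 0$, where
$u:=|X^-|$. With $s=\frac c2\sqrt{\log^+u}$, this becomes
\[
|X^+|\le C\big(\Gamma+\vp_{c/2}(u)+\sqrt{1\vee u}\big)\le C_c\Gamma+\vp_{c/3}(u).
\]

(b) By \eqref{I} and tameness, $E[I_++I_-]$ is bounded in $k$. Hence so is
$E[e^{-\Lambda}|U_k|]$, and
\[
\P[|U_k|>N]\le\P[e^{-\Lambda}|U_k|>\sqrt N]+\P[e^\Lambda>\sqrt N]\le CN^{-1/2}.
\]
Now add $L$ to the weights that define $\Lambda$, multiply \eqref{key} by $\1_B$ and
take expectations. This gives
\[
E[L_{\tau_k}|U_k^+|\1_B]\le
C_c\big(\P[B]^{1/4}+e^{-s}+e^{2s^2/c^2}\P[B]^{1/2}\big).
\]
For $s=cr/4$, the right-hand side is at most $C'_ce^{-cr/4}$. Since $c$ can be taken
arbitrarily large, \eqref{ui} follows. By \eqref{lin}, the left-hand side of
\eqref{cut} is at most $\sum_iE[\tilde L^i_{\tau_k}(|U_k^+|+|V|)\1_B]$ for some
weights $\tilde L^i$. We conclude by \eqref{ui} and H\"older's inequality.
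\end{proof}

\emph{For the rest of this section, \Hgr\ is in force.} By Lemma \ref{apriori}(a) and
Doob's inequality in $L^{4/3}$, for each $c>0$ there is $\Gamma^c\in\Sb_2$ such that
$\rho_c(X^p_\tau)\le\Gamma^c_\tau$ for all $p\in\Db$ and $\tau\in\Tc$. Passing to the
limit along a minimizing sequence, we obtain, whenever $M^p_\tau=\mu$,
\begin{equation}\label{dom}
-\Gamma^1_\tau-|\mu|-|Y^p_\tau|\le\Yc_\tau(\mu)\le Y^p_\tau,\qquad
\rho_c(\mu,-\Yc_\tau(\mu))\le\Gamma^c_\tau .
\end{equation}
In particular, the value is finite and minimizing sequences converge in $\Lb_2$.
Moreover, for $p_k\in\Db$, the sequence $(\sigma_k,T,X^{p_k}_T)$ is tame as soon as
$(X^{p_k}_{\sigma_k})^-$ is bounded in $\Lb_2$. Finally, \Hgr\ implies
$\hat\Phi(m)\ge\sum_im^i-\zeta_1$. Hence $\Phi(\xi)$ and $\hat\Phi(\xi)$ are in
$\Lb_2$ for all $(\xi,\eta)\in\Db$.

\subsection{Lower semicontinuity and convexity}

\begin{Proposition}\label{lsc}
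Let $\mu$ be feasible at $\tau$, and let $y\in\Lb_2(\Fc_\tau)$. Suppose that there
are $p_k=(\xi_k,\eta_k)\in\Db$ such that
$\delta_k:=|((\mu,-y)-X^{p_k}_\tau)^+|\to0$ in probability. Then
$\Yc_\tau(\mu)\le y$ on $\{\tau<T\}$.
\end{Proposition}

\begin{proof}
Choose $\bar p\in\Db$ with $M^{\bar p}_\tau=\mu$, and use the notations of Section
\ref{sec31}. Replacing $p_k$ by $\bar p$ on $\{\delta_k>1\}$ preserves the hypothesis
and makes $(\tau,T,X^{p_k}_T)$ tame.

\smallskip\noindent
{\bf Step 1.} {\sl We may assume that the $p_k$ are saturated.}
By \eqref{sat} and \eqref{strict}, $\xi^i_k\to\bar\xi^i$ on $S^i$ in probability,
hence a.s.\ along a subsequence. Since $\eta_k\ge\Phi^i(\xi^i_k)$ and $\Phi^i$ is
lower semicontinuous,
\[
u_k:=\max_{i\le n}\1_{S^i}\big(\Phi^i(\bar\xi^i)-\eta_k\big)^+\longrightarrow0
\quad\text{a.s.}
\]
Also $u_k\le\bar\eta^++\eta_k^-$. Define $p_k'$ by replacing $\eta_k$ with
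$\eta_k+u_k$, and $\xi^i_k$ with $\bar\xi^i$ on $S^i$. Then $p'_k\in\Db$ is saturated
and $p'_k\ge p_k$. By \eqref{lin}, there are weights $L^k$ such that, for all $\eps>0$,
\[
E[Y^{p'_k}_\tau-Y^{p_k}_\tau]=E[L^k_Tu_k]\le
C\eps+E\big[L^k_T(\bar\eta^++\eta_k^-)\1_{\{u_k>\eps\}}\big].
\]
The last term tends to $0$ by \eqref{ui}. So $(p_k')$ also satisfies the hypothesis.

\smallskip\noindent
{\bf Step 2.} {\sl Conclusion.} By \eqref{rep},
$\Yc_\tau(\mu)\le(1-\lambda)(y+\delta_k)+\lambda Y^{q_J}_\tau$ on
$\Omega_J\cap\{\delta_k\le\lambda/J\}$. Let $k\to\infty$, then $\lambda\to0$, then
$J\to\infty$.
\end{proof}

Let $\Rc_\tau$ be the closure of $\{X^p_\tau:p\in\Db\}$ in $\Lb_2$. The next result
extends those of \cite[Section 3.2]{BER}, which give the convexity of a lower
semicontinuous envelope of $\Yc_\tau$, and the passage to $\hat\Phi$ when $\Phi$ is
deterministic up to a random factor.

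\begin{Proposition}\label{convex}
Let $\tau<T$ a.s., and assume that $\Db\ne\emptyset$. Then $\Rc_\tau$ is convex. If
$\mu_0,\mu_1$ are feasible at $\tau$ and $\lambda\in[0,1]$ is $\Fc_\tau$-measurable,
then
\[
\Yc_\tau((1-\lambda)\mu_0+\lambda\mu_1)\le
(1-\lambda)\Yc_\tau(\mu_0)+\lambda\Yc_\tau(\mu_1).
\]
For every feasible $\mu$,
\begin{equation}\label{relax}
\Yc_\tau(\mu)=\essinf\big\{\Ec^g_\tau[\hat\Phi(\xi)]:\
(\xi,\hat\Phi(\xi))\in\Lb_2,\ \Ec^f_\tau[\xi]\ge\mu\big\}.
\end{equation}
\end{Proposition}

\begin{proof}
The convexity of $\Rc_\tau$ follows from Lemma \ref{mix}. Let $p,q\in\Db$ satisfy
$M^p_\tau=\mu_0$ and $M^q_\tau=\mu_1$. The threshold $(1-\lambda)\mu_0+\lambda\mu_1$
is feasible because $p\vee q\in\Db$. By Lemma \ref{mix} and Proposition \ref{lsc}, its
value is at most $(1-\lambda)Y^p_\tau+\lambda Y^q_\tau$. We then minimize over $p$
and $q$.

Next, let $p=\sum_l\lambda_lp_l$ be a finite convex combination of elements of $\Db$,
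with constant weights. Set $\sigma_j:=\tau\vee(T-T/j)<T$. By convexity,
$V_j:=\sum_l\lambda_lX^{p_l}_{\sigma_j}\in\Rc_{\sigma_j}$. By continuity of
$\Ec_{\tau,\sigma_j}$ in $\Lb_2$, it follows that
$\Ec_{\tau,\sigma_j}[V_j]\in\Rc_\tau$. Both $V_j$ and $X^p_{\sigma_j}$ converge to
$X^p_T$ in $\Lb_2$, so
\[
\|\Ec_{\tau,\sigma_j}[V_j]-X^p_\tau\|\le C\|V_j-X^p_{\sigma_j}\|\longrightarrow0 .
\]
Thus $X^p_\tau\in\Rc_\tau$. By Proposition \ref{HU}, applied to the epigraph of
$\Phi$, this extends to every $p=(\xi,\eta)\in\Lb_2$ with $\eta\ge\hat\Phi(\xi)$.
Proposition \ref{lsc} now gives the inequality $\le$ in \eqref{relax}. The reverse
inequality holds because $\hat\Phi\le\Phi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We start with a comparison lemma for subsolutions.

\begin{Lemma}\label{sub}
Let $(Y,Z,K)$ be a subsolution, let $\sigma\le\tau$ in $\Tc$, and let
$V\in\Lb_2(\Fc_\tau)$ satisfy $V\ge Y_\tau$. There is a weight $L$ from $\sigma$ such
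that
\[
\Ec^g_{\sigma,\tau}[V]-Y_\sigma\ge E_\sigma\Big[\int_{(\sigma,\tau]}L_s\,dK_s\Big].
\]
Equality holds if $Y\in\Sb_2$ and $V=Y_\tau$.
\end{Lemma}

\begin{proof}
Set $D:=\Ec^g_{\cdot,\tau}[V]-Y$, and let $L$ be the weight obtained by linearizing
$g$ between the two solutions. By It\^o's formula, $LD+\int_\sigma^\cdot L\,dK$ is a
local martingale on $[\![\sigma,\tau]\!]$. It is bounded below by $-\sup L\,\sup D^-$,
which is integrable because $Y^+\in\Sb_2$. Fatou's lemma and $D_\tau\ge0$ give the
inequality. If $Y\in\Sb_2$, then $\sup|LD|$ is integrable, and equality follows by
dominated and monotone convergence.
\end{proof}

\begin{proof}[\bf Proof of (i)]
Let $p\in\Db$ satisfy $M^p_\tau=M^\alpha_\tau$, and let $\alpha'$ be its control. Then
$\Ec^g_{\tau,\tau'}[\Yc^{\alpha'}_{\tau'}]\le\Ec^g_{\tau,\tau'}[Y^p_{\tau'}]=Y^p_\tau$.
Minimizing over $p$ gives one inequality. Conversely, fix
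$\alpha'\in\Ab^\alpha_\tau$ and a minimizing sequence $(p_k)$ for
$\Yc^{\alpha'}_{\tau'}$. Then $M^{p_k}_\tau=M^\alpha_\tau$, and
$\Yc^\alpha_\tau\le\Ec^g_{\tau,\tau'}[Y^{p_k}_{\tau'}]\downarrow
\Ec^g_{\tau,\tau'}[\Yc^{\alpha'}_{\tau'}]$.
\end{proof}

\begin{proof}[\bf Proof of (ii)]
Fix $\alpha\in\Ab_0$, and set
$\bar p=(\bar\xi,\bar\eta):=(M^\alpha_T,\Phi(M^\alpha_T)^+)$. By Lemma \ref{basic}(b),
$\Yc^\alpha_\sigma=\Yc^\alpha_\tau$ on $\{\sigma=\tau\}$. Clearly
$\Yc^\alpha_T=\Phi(M^\alpha_T)$.

\smallskip\noindent
{\bf Step 1.} {\sl Truncated processes.} Set
$\underline Y^N:=\Ec^g_\cdot[\bar\eta-N]$. By \eqref{lin},
$\underline Y^N\le Y^{\bar p}-Ne^{-K_oT}$. The variables
$\Yc^\alpha_\tau\vee\underline Y^N_\tau$ lie between $\underline Y^N_\tau$ and
$Y^{\bar p}_\tau$. By (i) and comparison, they form a $g$-submartingale system. Let
$(Y^N,Z^N,K^N)$ be given by Proposition \ref{DM}. Since $K^N$ is non-decreasing,
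$Y^N_{t+}\ge Y^N_t$ for $t<T$. Proposition \ref{usc}, with
$\tau_k:=\tau+(T-\tau)/k$, gives $Y^N_{\tau+}\le Y^N_\tau$ on $\{\tau<T\}$, for every
$\tau\in\Tc$. By the optional section theorem, $Y^N$ and $K^N$ are c\`adl\`ag.

\smallskip\noindent
{\bf Step 2.} {\sl Removal of the truncation.} Let
$\theta_N:=\inf\{t\le T:Y^N_t=\underline Y^N_t\}$, with $\inf\emptyset=\infty$. For
$N'\ge N$ we have $Y^N=Y^{N'}\vee\underline Y^N$. Hence $Y^{N'}=Y^N$ on
$[0,\theta_N)$, and $\theta_{N'}\ge\theta_N$. The processes $Z^{N'}$ and $Z^N$ also
agree on $[0,\theta_N)$, as one sees by taking brackets with $W$, and then so do
$K^{N'}$ and $K^N$. With $\sigma:=\theta_N\wedge T$, \eqref{strict} gives
\begin{align*}
Ne^{-K_oT}\,\P[\theta_N\le T]^2&\le E\Big[\sqrt{Y^{\bar p}_\sigma-Y^N_\sigma}\Big]^2
\le C\big(Y^{\bar p}_0-\Ec^g_{0,\sigma}[Y^N_\sigma]\big)\\
&\le C\big(Y^{\bar p}_0-\Yc_0(m_o)\big).
\end{align*}
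The right-hand side is finite and does not depend on $N$. So, a.s.,
$\theta_N=\infty$ for large $N$. The triples therefore glue together into a
subsolution $(\Yc^\alpha,\Zc^\alpha,\Kc^\alpha)$ whose first component aggregates
$(\Yc^\alpha_\tau)_\tau$. As above, $\Yc^\alpha$ determines $(\Zc^\alpha,\Kc^\alpha)$.
Consistency follows, because $\Yc^{\alpha'}_{t\wedge\tau}=\Yc^\alpha_{t\wedge\tau}$
for $\alpha'\in\Ab^\alpha_\tau$.

\smallskip\noindent
{\bf Step 3.} {\sl Maximality and \eqref{wmin}.} Take any consistent family. Let
$p\in\Db$ satisfy $M^p_\tau=M^\alpha_\tau$, and let $\alpha'$ be its control. Lemma
\ref{sub} provides an envelope $\Lambda$ such that
\begin{equation}\label{gap}
0\le E_\tau\big[e^{-\Lambda}(K^{\alpha'}_T-K^{\alpha'}_\tau)\big]
\le Y^p_\tau-Y^\alpha_\tau .
\end{equation}
Minimizing over $p$ gives $Y^\alpha_\tau\le\Yc^\alpha_\tau$. For the family of Step 2,
\eqref{gap} and the Cauchy--Schwarz inequality give
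$E_\tau[(\Kc^{\alpha'}_T-\Kc^{\alpha'}_\tau)^{1/2}]^2\le C(Y^p_\tau-\Yc^\alpha_\tau)$.
This tends to $0$ along a minimizing sequence, which proves \eqref{wmin}.
\end{proof}

From now on, \Hgr\ holds and $m_o$ is feasible. By \eqref{dom}, $\Yc_0(m_o)$ is finite
and $\Yc^\alpha\in\Sb_2$. Given $\alpha$, we keep the pair $\bar p$ defined above.

\begin{proof}[\bf Proof of (iii)]
Let $\tau\in\Tc$ be positive, with either $\tau<T$ a.s.\ or $\tau\equiv T$. Let
$(\tau_k)$ announce $\tau$, and set $\bar X:=(M^\alpha_\tau,-\Yc^\alpha_{\tau-})$.

\smallskip\noindent
{\bf Step 1.} {\sl There are $V^N$ in the weak $\Lb_2$-closure of
$\{X^p_\tau:p\in\Db\}$ such that $E|(\bar X-V^N)^+|\to0$.}
Choose $p_k\in\Db$ with $M^{p_k}_{\tau_k}=M^\alpha_{\tau_k}$ and
$\|Y^{p_k}_{\tau_k}-\Yc^\alpha_{\tau_k}\|\le1/k$. Then $X^{p_k}_{\tau_k}\to\bar X$ in
$\Lb_2$, and $(\tau_k,T,X^{p_k}_T)$ is tame. Let $p^N_k$ equal $p_k$ on
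$\{|p_k|\le N\}$ and $\bar p$ elsewhere. By Lemma \ref{apriori}(b),
\[
\eps_N:=\sup_kE\big|(X^{p_k}_{\tau_k}-X^{p^N_k}_{\tau_k})^+\big|\longrightarrow0 .
\]
Fix $N$. The variables $V_k:=X^{p^N_k}_\tau$ and $V'_k:=X^{p^N_k}_{\tau_k}$ are
bounded in $\Lb_2$. Along a subsequence, $V_k$ converges weakly to some $V^N$. By
\eqref{short}, $V'_k-E_{\tau_k}[V_k]\to0$ in $L^1$. For bounded $\Fc_\tau$-measurable
$H$, the continuity of martingales gives
\[
E\big[H(E_{\tau_k}[V_k]-V_k)\big]=E\big[(E_{\tau_k}[H]-H)V_k\big]\longrightarrow0 .
\]
So $V'_k$ also converges weakly to $V^N$. The map $V\mapsto E|V^+|$ is convex and
continuous, hence weakly lower semicontinuous. Therefore
$E|(\bar X-V^N)^+|\le\eps_N$.

\smallskip\noindent
{\bf Step 2.} {\sl The case $\tau<T$.} The set $\Rc_\tau$ is closed and convex, so it
contains the $V^N$. Proposition \ref{lsc} then gives
$\Yc^\alpha_\tau\le\Yc^\alpha_{\tau-}$. By \eqref{bsde}, $\Yc^\alpha$ and $\Kc^\alpha$
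have the same jumps, which are non-negative. So there is no jump at $\tau$. Apply this
to the minimum of $T-\eps$ and the time of the first jump larger than $\eps$, and let
$\eps\to0$. This proves continuity on $[0,T)$.

\smallskip\noindent
{\bf Step 3.} {\sl The case $\tau\equiv T$.} The set
$\{(\xi,-\eta)\in\Lb_2:\eta\ge\hat\Phi(\xi)\}$ is closed and convex, so it contains
$V^N=:(\xi^N,-\eta^N)$. Along a subsequence, $(\bar X-V^N)^+\to0$ a.s. Since
$\hat\Phi$ is lower semicontinuous and non-decreasing,
\[
\hat\Phi(M^\alpha_T)\le\liminf_N\hat\Phi(\xi^N\wedge M^\alpha_T)
\le\liminf_N\eta^N\le\Yc^\alpha_{T-}.
\]
Conversely, \eqref{relax} gives $\Yc^\alpha_t\le\Ec^g_t[\hat\Phi(M^\alpha_T)]$ for
$t<T$, and we let $t\uparrow T$. The formula for the jump of $\Kc^\alpha$ follows from
\eqref{bsde}.
\end{proof}

\begin{proof}[\bf Proof of (iv)]
{\bf Step 1.} {\sl The bounds.} Property \eqref{class} and the bound on $\Yc^\alpha$
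follow from \eqref{dom}. Proposition \ref{DM} now applies to $\Yc^\alpha$ itself, so
$(\Zc^\alpha,\Kc^\alpha)\in\Hb_2\times\Kb_2$. Set
$a:=1+\|\Yc^\alpha\|_{\Sb_2}$ and $z:=\|\Zc^\alpha\|_{\Hb_2}$. Equation \eqref{bsde}
gives $\|\Kc^\alpha_T\|\le C(a+z)$. It\^o's formula for $(\Yc^\alpha)^2$ gives
$z^2\le Ca(a+z+\|\Kc^\alpha_T\|)$. Hence $z+\|\Kc^\alpha_T\|\le Ca$, which proves
\eqref{bound}.

\smallskip\noindent
{\bf Step 2.} {\sl Nearly optimal pairs of controlled size.} Fix $\tau\in\Tc$ and
$J\ge1$, and use the notations of Section \ref{sec31}, with $\mu=M^\alpha_\tau$. Set
$b:=2/\sqrt{\eps_o}$ and $\lambda_k:=e^{-2bk}$. We claim that there are
$\tilde p_k\in\Db$ with $M^{\tilde p_k}_\tau=\mu$, and $G_k\in\Fc_\tau$, such that
\begin{equation}\label{good}
\P[\Omega_J\setminus G_k]\to0,\qquad\|\tilde p_k\|\le Ce^{k^2},\qquad
E\big[\1_{G_k}(Y^{\tilde p_k}_\tau-\Yc^\alpha_\tau)\big]\le C\lambda_k .
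\end{equation}
Choose $p_k\in\Db$ with $M^{p_k}_\tau=\mu$ and
$\|Y^{p_k}_\tau-\Yc^\alpha_\tau\|\le e^{-k^2}$. Then $(\tau,T,X^{p_k}_T)$ is tame. Let
$p'_k$ equal $p_k$ on $\{|p_k|\le e^{k^2}\}$ and $\bar p$ elsewhere. This pair is
saturated. Set $\delta_k:=|(X^{p_k}_\tau-X^{p'_k}_\tau)^+|$. For large $k$, Lemma
\ref{apriori}(b) applies with $r=k/2$, and gives $E[\delta_k]\le C\lambda_k^2$. In
particular, $\P[\delta_k>\lambda_k/J]\to0$.

Apply Lemma \ref{repair} to $p'_k$ and $\lambda_k$, and take $j$ large enough. We
obtain $p''_k\in\Db$, equal at each $\omega$ to $p'_k$ or to $q_J$, such that the event
\[
G_k:=\big\{M^{p''_k}_\tau\ge\mu,\ \
Y^{p''_k}_\tau\le(1-\lambda_k)Y^{p'_k}_\tau+\lambda_kY^{q_J}_\tau+\lambda_k\big\}
\]
satisfies $\P[\Omega_J\setminus G_k]\to0$. On $G_k$,
\[
Y^{p''_k}_\tau-\Yc^\alpha_\tau\le(Y^{p_k}_\tau-\Yc^\alpha_\tau)+\delta_k
+\lambda_k\big(1+|Y^{q_J}_\tau-\Yc^\alpha_\tau|\big).
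\]
Let $\tilde p_k$ be obtained by applying Lemma \ref{basic}(a) to
$p''_k\1_{G_k}+\bar p\1_{G_k^c}$. Then \eqref{good} holds.

\smallskip\noindent
{\bf Step 3.} {\sl Minimality.} Let $\alpha_k\in\Ab^\alpha_\tau$ be the control of
$\tilde p_k$, let $\Delta_k:=\Kc^{\alpha_k}_T-\Kc^{\alpha_k}_\tau$, and let
$\Lambda_k$ be the envelope in \eqref{gap}. By \eqref{bound} and \eqref{good},
$\|\Delta_k\|\le Ce^{k^2}$. By \eqref{gauss}, $\P[\Lambda_k>bk]\le Ce^{-4k^2}$. Using
\eqref{gap} and \eqref{good}, we get
\begin{align*}
E[\1_{G_k}\Delta_k]&\le e^{bk}E[\1_{G_k}e^{-\Lambda_k}\Delta_k]
+\|\Delta_k\|\,\P[\Lambda_k>bk]^{1/2}\\
&\le C(e^{-bk}+e^{-k^2})\longrightarrow0 .
\end{align*}
Hence $\essinf_{\alpha'\in\Ab^\alpha_\tau}E_\tau[\Kc^{\alpha'}_T-\Kc^{\alpha'}_\tau]=0$
on every $\Omega_J$, and thus on $\{\tau<T\}$. It is trivially zero on $\{\tau=T\}$.
This is \eqref{min} for $\tau'=T$. The general case follows because $\Kc^{\alpha'}$ is
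non-decreasing.
\end{proof}

\begin{proof}[\bf Proof of (v)]
Let $(Y^\alpha,Z^\alpha,K^\alpha)_\alpha$ be a consistent family that satisfies
\eqref{class}. Then $Y^\alpha\in\Sb_2$, and $Y^\alpha\le\Yc^\alpha$ by (ii).

\smallskip\noindent
{\bf Step 1.} {\sl \eqref{min} implies \eqref{wmin}.} Let
$\alpha_1,\alpha_2\in\Ab^\alpha_\tau$ and $B\in\Fc_\tau$. Let $\alpha_3$ equal $\alpha$
up to $\tau$, and $\alpha_1\1_B+\alpha_2\1_{B^c}$ afterwards. Consistency at the
stopping times $T\1_B+\tau\1_{B^c}$ and $\tau\1_B+T\1_{B^c}$ gives
$K^{\alpha_3}_T=K^{\alpha_1}_T\1_B+K^{\alpha_2}_T\1_{B^c}$. So the family in
\eqref{min}, with $\tau'=T$, is directed downward. Its essential infimum is then the
limit of a sequence, and \eqref{wmin} follows.

\smallskip\noindent
{\bf Step 2.} {\sl \eqref{wmin} implies $Y^\alpha\ge\Yc^\alpha$.} Fix $t<T$. Choose
$\alpha_k\in\Ab^\alpha_t$ and $\eps_k\downarrow0$ such that
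$\P[K^{\alpha_k}_T-K^{\alpha_k}_t\ge\eps_k]\to0$. The first time at which
$K^{\alpha_k}-K^{\alpha_k}_t$ reaches $\eps_k$ is predictable. By announcing it, we find
$\sigma_k\in\Tc$, with $\sigma_k\ge t$, such that
\[
K^{\alpha_k}_{\sigma_k}-K^{\alpha_k}_t\le\eps_k\qquad\text{and}\qquad
\P[B_k]\to0,\quad\text{where }B_k:=\{\sigma_k<T\}.
\]
Set $U_k:=(M^{\alpha_k}_{\sigma_k},-Y^{\alpha_k}_{\sigma_k})$. By the equality case of
Lemma \ref{sub}, $\Ec_{t,\sigma_k}[U_k]=(M^\alpha_t,-y_k)$ with
$0\le y_k-Y^\alpha_t\le C\eps_k$. Together with \eqref{class}, this shows that
$(t,\sigma_k,U_k)$ is tame. The pair
\[
p_k:=(M^{\alpha_k}_T,\Phi(M^{\alpha_k}_T))\1_{B_k^c}+\bar p\,\1_{B_k}\in\Db
\]
satisfies $X^{p_k}_{\sigma_k}=U_k\1_{B_k^c}+X^{\bar p}_{\sigma_k}\1_{B_k}$. By
\eqref{cut}, $((M^\alpha_t,-Y^\alpha_t)-X^{p_k}_t)^+\to0$ in $L^1$. Proposition
\ref{lsc} gives $\Yc^\alpha_t\le Y^\alpha_t$.

The two c\`adl\`ag processes have the same terminal value, so $Y^\alpha=\Yc^\alpha$.
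Then $(Z^\alpha,K^\alpha)=(\Zc^\alpha,\Kc^\alpha)$ by (ii).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Here $m\le\Psi(y)$ implies $m\le1$ and $y\ge0$. So \Hgr\ holds with $\zeta_c=1$, and
$m_o$ is feasible because $(1,1)\in\Db$. Let $\alpha\in\Ab^b_0$, and let
$p=(\xi,\eta)\in\Db$ satisfy $M^p_\tau=M^\alpha_\tau$. Note that
$M^\alpha_\tau\ge\Ec^f_\tau[0]$. Let $\theta$ be the first time in $[\tau,T]$ at which
$M^p$ meets $\Ec^f_\cdot[0]$, with $\inf\emptyset=\infty$, and set
$\xi':=\xi\1_{\{\theta=\infty\}}\in[0,1]$. Then
$\Ec^f_{\theta\wedge T}[\xi']=M^p_{\theta\wedge T}$, so $\Ec^f_\tau[\xi']=M^\alpha_\tau$.
Moreover $(\xi',\eta)\in\Db$, because $\Phi$ is constant on $(-\infty,0]$.

Thus minimizing sequences can be chosen with controls in $\Ab^b_0$. The value is
therefore unchanged, and the proofs of (i), of maximality and of \eqref{wmin} apply to
the restricted set. The bound \eqref{bound} is uniform on $\Ab^b_0$, so \eqref{wmin}
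implies \eqref{min} by uniform integrability. The proof of (v) is unchanged, since
$\alpha_3\in\Ab^b_0$ when $\alpha_1,\alpha_2\in\Ab^b_0$. Finally,
$\rho_c(M^\alpha,-Y^\alpha)\le|M^\alpha|+|Y^\alpha|$, and $M^\alpha$ is bounded in
$\Sb_2$ uniformly over $\Ab^b_0$.
\end{proof}

\section{Appendix}

A \emph{weight from} $\sigma\in\Tc$ is the solution of
$dL_t=\1_{\{t>\sigma\}}L_t(\nu_t\,dt+\vartheta_t\,dW_t)$, $L_0=1$, where $\nu$ and
$\vartheta$ are predictable with entries bounded by $K_o$. The \emph{envelope} of at
most $n+2$ weights $L^j$ from $\sigma$ is $\Lambda:=\max_j\sup_t|\log L^j_t|$. By the
exponential inequality for continuous martingales with bounded bracket, there are
$\eps_o>0$ and $C$, depending only on $K_o,T,d$ and $n$, such that
\begin{equation}\label{gauss}
E_\sigma[e^{\eps_o\Lambda^2}]\le C .
\end{equation}
The following facts are classical, see \cite[Section 2]{EPQ}.

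\begin{Proposition}
Let $h$ be a driver as in {\rm(H$_g$)}, let $\sigma\le\tau$ in $\Tc$, and let
$U,V\in\Lb_2(\Fc_\tau)$. Then $\Ec^h_{\cdot,\tau}[U]$ is continuous, its $\Sb_2$-norm
is at most $C(1+\|U\|)$, and it is Lipschitz in $U$ from $\Lb_2$ to $\Sb_2$. There is a
weight $L$ from $\sigma$ such that
\begin{equation}\label{lin}
\Ec^h_{\sigma,\tau}[V]-\Ec^h_{\sigma,\tau}[U]=E_\sigma[L_\tau(V-U)].
\end{equation}
If $U\le V$ on $B\in\Fc_\sigma$, then
\begin{equation}\label{strict}
E_\sigma\big[\sqrt{|V-U|}\big]^2\le
C\big(\Ec^h_{\sigma,\tau}[V]-\Ec^h_{\sigma,\tau}[U]\big)\quad\text{on }B .
\end{equation}
Finally, there is $H\ge0$ with $\|H\|\le C(1+\|U\|)$ such that
\begin{equation}\label{short}
|\Ec^h_{\sigma,\tau}[U]-E_\sigma[U]|\le E_\sigma[H\sqrt{\tau-\sigma}].
\end{equation}
\end{Proposition}

Indeed, \eqref{strict} follows from \eqref{lin}, \eqref{gauss} and the Cauchy--Schwarz
inequality. In \eqref{short}, one takes $H^2:=\int_0^\tau|h(s,Y_s,Z_s)|^2ds$ along the
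solution.

The next result is \cite[Theorem 3.1]{BPT}, written for submartingales in a Brownian
filtration. It extends the decomposition of Peng \cite{Pe}.

\begin{Proposition}\label{DM}
Let $(S(\tau))_{\tau\in\Tc}$ be a $g$-submartingale system. This means that $S(\tau)$
is $\Fc_\tau$-measurable, that $S(\sigma)=S(\tau)$ on $\{\sigma=\tau\}$, and that
$S(\sigma)\le\Ec^g_{\sigma,\tau}[S(\tau)]$ for $\sigma\le\tau$. Assume that
$\esssup_\tau|S(\tau)|\in\Lb_2$. Then there are an optional process $Y$ with left and
right limits, $Z\in\Hb_2$, and a predictable non-decreasing process $K$ with $K_0=0$
and $K_T\in\Lb_2$, such that $S(\tau)=Y_\tau$ for all $\tau\in\Tc$ and
\[
Y=Y_T+\int_\cdot^Tg(s,Y_s,Z_s)\,ds-\int_\cdot^TZ_s\,dW_s+K-K_T .
\]
\end{Proposition}

The last result is \cite[Theorem 1.5]{HU}.

\begin{Proposition}\label{HU}
Let $F(\omega)\subset\R^{n+1}$ be a closed random set with measurable graph, and
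suppose that $F$ has a selection in $\Lb_2$. Then the closed convex hull $\hat F$ of $F$
is measurable. The set of $\Lb_2$-selections of $\hat F$ is the closed convex hull, in
$\Lb_2$, of the set of $\Lb_2$-selections of $F$.
\end{Proposition}

\begin{thebibliography}{99}
\bibitem{BCY} C. B\'en\'ezet, J.-F. Chassagneux and M. Yang. An optimal transport
approach to the multiple quantile hedging problem. arXiv:2308.01121.
\bibitem{BER} B. Bouchard, R. Elie and A. R\'eveillac. BSDEs with weak terminal
condition. \emph{Ann. Probab.} 43 (2015), 572--604. arXiv:1210.5364.
\bibitem{BET} B. Bouchard, R. Elie and N. Touzi. Stochastic target problems with
controlled loss. \emph{SIAM J. Control Optim.} 48 (2009), 3123--3150.
\bibitem{BPT} B. Bouchard, D. Possama\"i and X. Tan. A general Doob--Meyer--Mertens
decomposition for $g$-supermartingale systems. \emph{Electron. J. Probab.} 21 (2016),
1--21.
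\bibitem{BQR} R. Buckdahn, M. Quincampoix and A. R\u a\c scanu. Viability property for
a backward stochastic differential equation and applications to partial differential
equations. \emph{Probab. Theory Related Fields} 116 (2000), 485--504.
\bibitem{D} R. Dumitrescu. BSDEs with nonlinear weak terminal condition.
arXiv:1602.00321.
\bibitem{DESZ} R. Dumitrescu, R. Elie, W. Sabbagh and C. Zhou. A new Mertens
decomposition of $\mathcal Y^{g,\xi}$-submartingale systems. Application to BSDEs with
weak constraints at stopping times. arXiv:1708.05957.
\bibitem{EPQ} N. El Karoui, S. Peng and M.-C. Quenez. Backward stochastic differential
equations in finance. \emph{Math. Finance} 7 (1997), 1--71.
\bibitem{FL99} H. F\"ollmer and P. Leukert. Quantile hedging. \emph{Finance Stoch.} 3
(1999), 251--273.
\bibitem{FL00} H. F\"ollmer and P. Leukert. Efficient hedging: cost versus shortfall
risk. \emph{Finance Stoch.} 4 (2000), 117--146.
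\bibitem{HU} F. Hiai and H. Umegaki. Integrals, conditional expectations, and
martingales of multivalued functions. \emph{J. Multivariate Anal.} 7 (1977), 149--182.
\bibitem{HT} Y. Hu and S. Tang. Existence of solution to scalar BSDEs with weakly
$L^{1+}$-integrable terminal values. arXiv:1704.05212.
\bibitem{Pe} S. Peng. Monotonic limit theorem of BSDE and nonlinear decomposition
theorem of Doob--Meyer's type. \emph{Probab. Theory Related Fields} 113 (1999),
473--499.
\bibitem{STZ} H. M. Soner, N. Touzi and J. Zhang. Wellposedness of second order backward
SDEs. \emph{Probab. Theory Related Fields} 153 (2012), 149--190.
\bibitem{W} S. Wang. Universal existence and generic uniqueness for quadratic BSDE
systems in a two-player stochastic differential game. arXiv:2609.29762.
\end{thebibliography}

\end{document}
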